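\documentclass[reprint,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Heterodyne Readout without a Filter Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squeezed light can lower the shot noise and the radiation-pressure noise of a gravitational-wave detector together. The standard schemes for heterodyne readout need a long filter cavity to do so. In this paper, we show that the cavity can be removed. We record both quadratures of the beat note and squeeze the image band, which the interferometer itself then rotates. With a single-sideband local oscillator, the noise is at most $(2+\K^2)e^{-2r}$ times the homodyne shot noise, where $\K$ is the optomechanical coupling and $r$ is the squeezing factor. The leading filter-free proposal, Einstein--Podolsky--Rosen (EPR) conditional squeezing, also uses two squeezed modes and gives about $(2+2\K^2)e^{-2r}$. We further derive the exact trade-off between the two noises, with injection and readout loss, for a class of readouts that contains both schemes. Without loss, the heterodyne readout attains it. The 3\,dB penalty of EPR squeezing is unavoidable for conditional squeezing, but with heterodyne readout it can be made arbitrarily small at the cost of laser power.
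\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a heterodyne readout, the signal around the carrier frequency $\omega_0$ beats against radio-frequency (RF) sidebands at $\omega_0\pm\omega_m$~\cite{Drever}. The same sidebands also beat against the two \emph{image bands} around $\omega_0\pm2\omega_m$, whose fluctuations add to the quantum noise~\cite{Gea,Niebauer,Meers}. Zhang, Martynov, Freise and Miao~\cite{Zhang2020} showed that this readout can still use frequency-dependent squeezing. Their scheme needs a squeezer with a bandwidth of at least $2\omega_m$, nearly balanced sidebands, and a filter cavity. Its noise is
\begin{equation}\label{eq:ab}
S=e^{-2r}\left(a+b\,\K^2\right)
\end{equation}
with $(a,b)=(3/2,1)$. Here $a$ measures the shot noise and $b$ the radiation-pressure noise. A homodyne readout with a filter cavity has $(1,1)$~\cite{Kimble}. A heterodyne readout reaches the same values if a second carrier is added~\cite{TwoCarrier,Gould}, but it still needs the filter cavity.

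That cavity is hundreds of metres long in present detectors and kilometres long in planned ones. Ma \textit{et al.}~\cite{Ma} proposed to replace it with the interferometer itself, acting on an idler that is EPR-entangled with the signal. This conditional squeezing has been demonstrated~\cite{Sudbeck,Yap} and is being studied for detector upgrades~\cite{Zhao}. It has $(a,b)\approx(2,2)$, a penalty of 3\,dB at all frequencies. Schemes based on teleportation~\cite{NishinoFDS,NishinoVR} use the interferometer as a filter in a similar way, at a larger penalty.

In this paper, we show that the image band of a heterodyne readout is a better idler. In Secs.~\ref{sec:sqz}--\ref{sec:limit} we find that (i) with imbalanced sidebands and audio-band squeezers, the heterodyne readout needs no filter cavity and has half the radiation-pressure noise of EPR squeezing, (ii) an advantage survives as long as the readout loss is smaller than the injected squeezed variance, and (iii) without loss, its trade-off between $a$ and $b$ is the best possible in a broad class of filter-free readouts. Table~\ref{tab:compare} compares the schemes. Section~\ref{sec:aligo} gives numbers for Advanced LIGO.

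We build on several earlier ideas. Cancelling the back action by reading a frequency-dependent quadrature is the variational readout~\cite{Vyatchanin,Kimble}. Somiya~\cite{Somiya} proposed to do this with imbalanced sidebands. Buonanno, Chen and Mavalvala~\cite{BCM} proved that the image vacuum then prevents a broadband gain over the standard quantum limit (SQL). They also noted that their limit on the image noise is frequency independent only in the absence of frequency-dependent squeezing. Squeezed image bands were used in Refs.~\cite{Gea,Zhang2020,Anai}, and image vacuum serves as a measurement ancilla in Ref.~\cite{Ding}. The tuning of the interferometer as a filter is that of Ref.~\cite{Ma}.

The closest work is Nishino's variational readout by teleportation~\cite{NishinoVR}. There the image band is one half of an EPR pair, and the noise is always above that of EPR squeezing. A note added to that preprint remarks, without details, that the same result can be had without entanglement, and that neither version outperforms EPR squeezing. We find that a directly squeezed image band does outperform it.

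\begin{table}[t]
\caption{Coefficients of Eq.~\eqref{eq:ab} without loss, for $e^{-4r}\ll1$. The last column is the broadband penalty defined in Sec.~\ref{sec:filter}. The parameter $\epsilon>0$ is set by an output amplifier.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $a$ & $b$ & $\sqrt{ab}$\\
\hline
\multicolumn{4}{l}{\emph{Without a filter cavity}}\\
EPR squeezing~\cite{Ma} & 2 & 2 & 2\\
Teleportation~\cite{NishinoVR} & 3 & 2 & 2.45\\
This work, one sideband & 2 & 1 & 1.41\\
This work, with amplifier & $1+\epsilon$ & $1/\epsilon$ & $\sqrt{1+1/\epsilon}$\\
\hline
\multicolumn{4}{l}{\emph{With a filter cavity}}\\
Balanced heterodyne~\cite{Zhang2020} & 3/2 & 1 & 1.22\\
Homodyne; two carriers~\cite{TwoCarrier} & 1 & 1 & 1\\
This work, one sideband & 2 & 1/2 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Squeezing for two-quadrature heterodyne readout}
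\label{sec:sqz}

We label the band around $\omega_0+j\omega_m$ by $j=0,\pm2$. Its amplitude and phase quadratures are $x_j,y_j$ on entering the dark port and $X_j,Y_j$ on leaving it. Spectral densities are single-sided and equal to 1 for a vacuum quadrature. For a tuned interferometer of bandwidth $\gamma_0$, the carrier band obeys~\cite{Kimble}
\begin{subequations}\label{eq:io}
\begin{align}
X_0&=e^{i\Phi_0}x_0\,,\\
Y_0&=e^{i\Phi_0}(y_0-\K x_0)+e^{i\Phi_0/2}\sqrt{2\K}\,\frac{h}{h_{\rm SQL}}\,,
\end{align}
\end{subequations}
where $h$ is the strain, $\Phi_0=2\arctan(\Omega/\gamma_0)$, and
\begin{equation}\label{eq:K}
\K(\Omega)=\frac{\Omega_q^2}{\Omega^2(1+\Omega^2/\gamma_0^2)}\,.
\end{equation}
The constant $\Omega_q^2$ is proportional to the arm power. If an estimator contains $Y_0$ with unit weight and has noise spectral density $S$, its strain noise is $S_h=h_{\rm SQL}^2S/(2\K)$.

Let the two RF sidebands have the amplitude ratio $\xi$, with $0\le\xi<1$. The two demodulation phases give the outputs (see Appendix~\ref{app:demod})
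\begin{equation}\label{eq:IQ}
I=Y_0+\frac{Y_{+2}+\xi Y_{-2}}{1+\xi}\,,\quad
Q=X_0-\frac{X_{+2}-\xi X_{-2}}{1-\xi}\,.
\end{equation}
Reference~\cite{Zhang2020} uses $I$ alone. The two outputs commute, so we can record both and combine them offline with a real filter $\lambda(\Omega)$:
\begin{equation}\label{eq:Z}
\begin{split}
I+\lambda Q={}&Y_0+\lambda X_0\\
&+\frac{(Y_{+2}-\kappa X_{+2})+\xi\,(Y_{-2}+\kappa X_{-2})}{1+\xi}\,.
\end{split}
\end{equation}
Here $\kappa=\lambda/\eta$, and we define
\begin{equation}\label{eq:munu}
\eta=\frac{1-\xi}{1+\xi}\,,\quad \mu=\frac{1+\eta^2}{2}\,,\quad \nu=\frac{\eta^2}{\mu}\,.
\end{equation}
The carrier-band noise in Eq.~\eqref{eq:Z} is $e^{i\Phi_0}[y_0-(\K-\lambda)x_0]$, so choosing $\lambda$ near $\K$ removes the back action. In exchange, each image band enters through a quadrature that depends on frequency.

\subsection{Static versus rotated image squeezing}

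We inject independent phase-squeezed states, with factor $r_0$ in the carrier band and $r_2$ in each image band. The three-mode sources of Ref.~\cite{Zhang2020} produce such a state. For a single sideband ($\xi=0$), two audio-band squeezers suffice. Suppose that the image bands are rotated in opposite senses before they are detected:
\begin{equation}\label{eq:rot}
\begin{bmatrix}X_{\pm2}\\ Y_{\pm2}\end{bmatrix}
=e^{i\Phi}\begin{bmatrix}\cos\theta&\mp\sin\theta\\ \pm\sin\theta&\cos\theta\end{bmatrix}
\begin{bmatrix}x_{\pm2}\\ y_{\pm2}\end{bmatrix}.
\end{equation}
Then
\begin{equation}
\begin{split}
Y_{\pm2}\mp\kappa X_{\pm2}=e^{i\Phi}\big[&(\cos\theta+\kappa\sin\theta)\,y_{\pm2}\\
&\pm(\sin\theta-\kappa\cos\theta)\,x_{\pm2}\big]\,.
\end{split}
\end{equation}
The three bands are uncorrelated, so the phases $\Phi_0$ and $\Phi$ drop out. Using $(1+\xi^2)/(1+\xi)^2=\mu$, we obtain
\begin{equation}\label{eq:Slambda}
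\begin{split}
S={}&e^{-2r_0}+e^{2r_0}(\K-\lambda)^2+\mu\,e^{-2r_2}(1+\kappa^2)\\
&+2\mu\sinh 2r_2\,(\sin\theta-\kappa\cos\theta)^2\,.
\end{split}
\end{equation}

With static squeezing, $\theta=0$, the minimum over $\lambda$ has the radiation-pressure term $\K^2/(e^{-2r_0}+\nu e^{-2r_2})$, which is anti-squeezed. If instead $\tan\theta=\kappa$, the last term of Eq.~\eqref{eq:Slambda} vanishes. Since $\mu\kappa^2=\lambda^2/\nu$, the best choice is then
\begin{equation}\label{eq:opt}
\lambda=\eta\tan\theta=\frac{\nu\,\K}{\nu+e^{-2r_0-2r_2}}\,,
\end{equation}
which gives
\begin{equation}\label{eq:general}
S=e^{-2r_0}+\mu\,e^{-2r_2}+\frac{\K^2}{e^{-2r_0}+\nu\,e^{2r_2}}\,.
\end{equation}
Both noises are now squeezed, although the carrier band has passed through no filter. For $r_0=r_2=r$,
\begin{equation}\label{eq:main}
S=e^{-2r}\left[1+\mu+\frac{\K^2}{\nu+e^{-4r}}\right].
\end{equation}
In particular, a single sideband has $\eta=\mu=\nu=1$, and
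\begin{equation}\label{eq:ssb}
S|_{\rm single}=2e^{-2r}+\frac{\K^2}{2\cosh2r}\,.
\end{equation}
At $r=0$ this is the vacuum result $2+\K^2/2$ of Ref.~\cite{BCM}.

The image bands must be squeezed individually. A broadband squeezer pumped at $2\omega_0$ entangles them with each other, and that state is unchanged by Eq.~\eqref{eq:rot}.

\subsection{The interferometer as the image filter}
\label{sec:filter}

No pump field circulates in the image bands, so they see the interferometer as an empty cavity. As shown in Ref.~\cite{Ma}, the offset frequency and the macroscopic lengths can be chosen to place such a band near a narrow resonance, while the carrier stays tuned. For a bandwidth $\gamma$ and a detuning $\Delta$, the rotation angle of the upper image obeys~\cite{Zhang2020}
\begin{equation}
\tan\theta=\frac{2\gamma\Delta}{\gamma^2-\Delta^2+\Omega^2}\,.
\end{equation}
An additional constant rotation is absorbed in the injected squeezing angle. In a tuned interferometer, the reflectivities at opposite offsets from $\omega_0$ are complex conjugates of each other. The lower image is therefore rotated by $-\theta$, which is just what Eq.~\eqref{eq:rot} requires.

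With $\Delta=\gamma$ we have $\tan\theta=2\gamma^2/\Omega^2$. This matches Eq.~\eqref{eq:opt} for $\Omega\ll\gamma_0$ when
\begin{equation}
\gamma^2=\frac{\Omega_q^2}{2\eta}\,\frac{\nu}{\nu+e^{-4r}}\,.
\end{equation}
References~\cite{Zhang2020,Ma} also rely on a single resonance. We bound the resulting error in Sec.~\ref{sec:loss}.

EPR squeezing gives~\cite{Ma}
\begin{equation}\label{eq:epr}
S_{\rm EPR}=\frac{1+\K^2}{\cosh2r}\,.
\end{equation}
Equation~\eqref{eq:ssb} has exactly half of this radiation-pressure noise. Its shot noise is larger only by the factor $1+e^{-4r}$, or 0.4\% at 12\,dB. A weak second sideband removes this difference too. For
\begin{equation}
1/3\le\eta^2\le2\tanh2r-1
\end{equation}
we have $\mu\le\tanh2r$ and $\nu\ge1/2$, so Eq.~\eqref{eq:main} lies below Eq.~\eqref{eq:epr} at every frequency. This range is non-empty above 3.5\,dB of squeezing.

The trade-off can also be adjusted with a phase-sensitive amplifier at the output~\cite{Caves}. Take $\xi=0$, and let the amplifier act on the carrier band alone as $Y_0\to Y_0/\sqrt\epsilon$ and $X_0\to\sqrt\epsilon X_0$. After rescaling the two outputs, the image term of Eq.~\eqref{eq:Z} becomes $\sqrt\epsilon\,[Y_{+2}-(\lambda/\epsilon)X_{+2}]$. Equations~\eqref{eq:Slambda}--\eqref{eq:main} then hold with $\eta$, $\mu$ and $\nu$ all replaced by $\epsilon$, so that
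\begin{equation}\label{eq:amp}
a=1+\epsilon\,,\qquad b=\frac{1}{\epsilon+e^{-4r}}\,.
\end{equation}

To compare schemes with different $a$ and $b$, we write the strain noise that follows from Eq.~\eqref{eq:ab} as
\begin{equation}
S_h=\sqrt{ab}\;\frac{h_{\rm SQL}^2}{2}\,e^{-2r}\left(\frac{1}{\K'}+\K'\right),\quad \K'=\K\sqrt{b/a}\,.
\end{equation}
If the power is raised by $\sqrt{a/b}$, the whole curve is thus $\sqrt{ab}$ times that of an ideal homodyne readout with a filter cavity. We call $\sqrt{ab}$ the broadband penalty. In Eq.~\eqref{eq:amp} it tends to 1 as $\epsilon$ grows. For example, $\epsilon=2$ at twice the power reproduces the curve of Ref.~\cite{Zhang2020}, with no filter cavity.

\subsection{Readout with a filter cavity}

The second output also helps when a filter cavity is available. Take $\xi=0$ and place the image band far from the resonances of the interferometer. As in Ref.~\cite{TwoCarrier}, let $2\omega_m$ be a multiple of the free spectral range of the filter cavity, so that both bands are rotated equally. For $\lambda=\K/2$, Eq.~\eqref{eq:Z} contains the quadrature $y-(\K/2)x$ of each band. A rotation with $\tan\theta=\K/2$ squeezes both of them, and
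\begin{equation}\label{eq:withfilter}
S=e^{-2r}\left(2+\K^2/2\right).
\end{equation}
This is the vacuum optimum of Ref.~\cite{BCM}, lowered by the full squeezing factor. It has $ab=1$, the smallest possible value (Appendix~\ref{app:limit}), so the penalty $\sqrt{3/2}$ is removed with a single carrier. At $4/3$ of the power, it has the shot noise of Ref.~\cite{Zhang2020} and $2/3$ of the radiation-pressure noise.

\section{Optical loss, higher-order modes and detector bandwidth}
\label{sec:loss}

We now consider the filter-free, single-sideband readout with imperfections. An injection loss $l$ changes the squeezed and anti-squeezed variances to
\begin{equation}
V=(1-l)e^{-2r}+l\,,\qquad U=(1-l)e^{2r}+l\,.
\end{equation}
A readout loss $l'$ adds a noise $n=l'/(1-l')$ to each output quadrature of each band. Without an output mode cleaner, light in higher-order modes adds its own shot noise~\cite{Zhang2020}. If its power is a fraction $\zeta$ of the local-oscillator power, it acts as a further loss, and $n=(l'+\zeta)/(1-l')$.

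For an arbitrary rotation $\lambda_f=\tan\theta$, Eq.~\eqref{eq:Slambda} becomes
\begin{equation}\label{eq:Sloss}
\begin{split}
S={}&V+U(\K-\lambda)^2+(V+2n)(1+\lambda^2)\\
&+(U-V)\frac{(\lambda-\lambda_f)^2}{1+\lambda_f^2}\,.
\end{split}
\end{equation}
The first line is smallest at $\lambda_*=\K U/(U+V+2n)$. With $\lambda_f=\lambda_*$ we obtain $S=A+B\K^2$, where
\begin{equation}\label{eq:ABhet}
A=2(V+n)\,,\qquad B=\frac{U(V+2n)}{U+V+2n}\,.
\end{equation}
For EPR squeezing with the same $U$, $V$ and $n$ (see Appendix~\ref{app:limit}),
\begin{equation}\label{eq:ABepr}
A_{\rm EPR}=\frac{2(U+n)(V+n)}{U+V+2n}\,,\quad B_{\rm EPR}=A_{\rm EPR}-n\,.
\end{equation}
The shot noises differ by the factor $1+(V+n)/(U+n)$, which is close to 1. The radiation-pressure noises differ by
\begin{equation}\label{eq:diff}
B_{\rm EPR}-B=\frac{UV-n(U-V)}{U+V+2n}\,.
\end{equation}
The heterodyne readout therefore has the lower radiation-pressure noise exactly when $n<UV/(U-V)$, and in particular whenever $n\le V$. For large $U$, $B=V+2n$ and $B_{\rm EPR}=2V+n$. EPR squeezing pays twice for the injected noise, whereas the heterodyne readout pays twice for the readout noise.

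A single resonance cannot follow Eq.~\eqref{eq:K} exactly. Minimising Eq.~\eqref{eq:Sloss} over $\lambda$ at fixed $\lambda_f$ gives $S=A+B\K^2+\delta S$, with
\begin{equation}
\delta S=(\lambda_f-\lambda_*)^2\left[\frac{1}{U+V+2n}+\frac{1+\lambda_f^2}{U-V}\right]^{-1}.
\end{equation}
The second factor is at most $(U+n)/2$. If we choose $2\gamma^2=\Omega_q^2U/(U+V+2n)$, then $\lambda_f-\lambda_*=2\gamma^2/(\gamma_0^2+\Omega^2)$. Hence, at every frequency,
\begin{equation}\label{eq:mismatch}
\delta S\le\frac{U+n}{2}\left(\frac{\Omega_q}{\gamma_0}\right)^4.
\end{equation}

\section{Limit for readouts without a filter cavity}
\label{sec:limit}

It is natural to ask whether more idlers, other entangled states or other detectors could do better. We consider all readouts with the following properties.

(i) The source emits a pure Gaussian state of the carrier band and of any number of auxiliary bands. Its covariance matrix is frequency independent, with eigenvalues between $e^{-2r}$ and $e^{2r}$.

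(ii) The carrier band passes once through the interferometer and through no filter. The auxiliary bands pass through arbitrary passive filters. All bands have the injection loss $l$ and the readout noise $n$, with $2l+n\le1$.

(iii) The detector measures a frequency-independent set of commuting linear combinations of quadratures. It may contain amplifiers, placed after the readout loss. Its outputs are combined with arbitrary linear filters.

(iv) The auxiliary bands form two groups, which neither the filters nor the detector couple. \emph{Idlers} may be entangled with the carrier band, but are detected separately from it. \emph{Images} may be detected jointly with the carrier band, but are prepared independently of it and of the idlers.

Property (iv) excludes a closed interference loop between the carrier band and an auxiliary band. Such a loop would be sensitive to the difference of the delays $\Phi_0$ and $\Phi$. In the lossless case, the class contains frequency-independent squeezing, the scheme of Ref.~\cite{Ma}, the teleportation schemes of Refs.~\cite{NishinoFDS,NishinoVR} applied to a tuned interferometer, and our filter-free schemes.

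Define $W=V+n$ and $W'=U+n$. In Appendix~\ref{app:limit} we prove the following result. \emph{A readout of this class can achieve $S\le A+B\K^2$ at all frequencies if and only if there are $p\in[1/W',1/W]$ and $t\ge0$ such that}
\begin{equation}\label{eq:limit}
A\ge\frac1p+t\,,\qquad
\frac1B\le\frac{q}{1-nq}+\frac{t}{W^2+nt}\,,
\end{equation}
\emph{where $q=1/W+1/W'-p$. If the carrier band is read by homodyne detection, the same holds with $t=0$.} The parameter $p$ describes the entanglement with the idlers, and $p=1/W$ means that there is none. The parameter $t$ is the shot noise added by the images.

Without loss, we have $W=1/W'=e^{-2r}$, $A=aW$ and $B=bW$. Equation~\eqref{eq:limit} then gives
\begin{equation}\label{eq:lossless}
\frac1b\le a+1+e^{-4r}-Wp-\frac{1}{Wp}\le a-1+e^{-4r}\,.
\end{equation}
The heterodyne readout of Eq.~\eqref{eq:amp} attains this bound for every $a>1$. At $a=2$ it does so with no amplifier.

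For homodyne detection, $t=0$ forces $Wp\ge1/a$, and so
\begin{equation}\label{eq:cond}
\frac1a+\frac1b\le1+e^{-4r}\,,\qquad \sqrt{ab}\ge\frac{2}{1+e^{-4r}}\,.
\end{equation}
Equation~\eqref{eq:epr} attains both equalities. No conditional-squeezing scheme in the class can therefore reduce the 3\,dB penalty, however many idlers it uses. For strong squeezing and equal shot noise, the heterodyne readout has less radiation-pressure noise than the best of them by the factor $a$.

With readout loss, the optimum uses one idler and one image together. In the limit $U\to\infty$, the smallest $B$ at a given $A>W$ is
\begin{equation}\label{eq:three}
B=\frac{W^2}{A-W}+
\begin{cases}
V & \text{with idlers only},\\
n & \text{with images only},\\
Vn/(V+n) & \text{with both}.
\end{cases}
\end{equation}
In this limit, conditional squeezing alone is not optimal at any level of loss.

\section{Example of Advanced LIGO}
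\label{sec:aligo}

We take the parameters of Ref.~\cite{Ma}: 4\,km arms, 40\,kg mirrors, 650\,kW of arm power and $\gamma_0/2\pi=389$\,Hz. They give $\Omega_q/2\pi\approx63$\,Hz. The single-sideband readout then needs $\gamma/2\pi=\Delta/2\pi\approx44$\,Hz. To within one percent, this is the resonance required for the idler in Ref.~\cite{Ma}, where it is found at an offset of 15.3\,MHz. The same tuning can be used here with $\omega_m/2\pi\approx7.65$\,MHz. The sideband is placed on the side of the carrier where the image rotates in the sense $\theta>0$.

Consider 12\,dB of squeezing with 3\% injection loss and 3\% equivalent readout loss, so that $V=0.091$, $U=15.4$ and $n=0.031$. Equations~\eqref{eq:ABhet} and \eqref{eq:ABepr} give
\begin{equation}
\begin{split}
S&=0.244+0.152\,\K^2\,,\\
S_{\rm EPR}&=0.242+0.211\,\K^2\,.
\end{split}
\end{equation}
The radiation-pressure noise is lower by 1.4\,dB, compared with 3\,dB without loss. By Eq.~\eqref{eq:mismatch}, the single-resonance error is below 0.006, which is under 0.1\,dB. The comparison assumes the same $n$ in both schemes. In practice, $n$ contains the mode-cleaner loss in one and the higher-order-mode content in the other.

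Three further effects would need study in a design. First, the image band experiences the arm and signal-recycling losses on a narrow resonance, as the EPR idler does. We have not included these losses, nor the coupling to the bright port through the Schnupp asymmetry. Second, any second-order modulation sideband at $\omega_0+2\omega_m$ would be nearly resonant in the arms and should be suppressed.

Third, the scheme shares the sensitivity of variational readouts to phase noise~\cite{NishinoVR}. A small, slow error $\delta$ in the phase at which the carrier band is read adds $\delta\,(X_0-\lambda Y_0)$ to the estimator. This contributes about $\delta^2U(1+\K^2)^2$ to $S$. In our example, $\delta$ must be well below 10\,mrad at 20\,Hz and 2.5\,mrad at 10\,Hz.

\section{Conclusion and discussion}

We have shown that a heterodyne readout can reduce quantum noise over the whole detection band without a filter cavity. It also needs neither balanced sidebands nor a squeezer of RF bandwidth, so all three requirements of Ref.~\cite{Zhang2020} are lifted. With one sideband, it keeps the radiation-pressure noise of that scheme, at the price of a shot noise higher by $4/3$. Compared with EPR squeezing, it has essentially the same shot noise and up to 3\,dB less radiation-pressure noise. We have also found the exact noise trade-off for the class of Sec.~\ref{sec:limit}, which the heterodyne readout attains in the absence of loss.

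These schemes do not surpass an ideal homodyne readout with a filter cavity. Their broadband penalty cannot fall below 1, and approaching that value without a filter cavity costs laser power. Our limit does not cover readouts that send light through the interferometer more than once, or that modify the interferometer, such as speed meters~\cite{Knyazev} and internal squeezing~\cite{Vermeulen}. Nor does it cover an auxiliary band that is both entangled with the carrier band and detected jointly with it. Whether such a loop can do better, given the delays of a real interferometer, remains open.

\appendix

\section{The two demodulated outputs}
\label{app:demod}

In the frame rotating at $\omega_0$, we write the local oscillator and the outgoing field as
\begin{equation}
\begin{split}
L(t)&\propto i\left(e^{-i\omega_mt}+\xi e^{i\omega_mt}\right),\\
Z(t)&=\sum_j\frac{X_j+iY_j}{\sqrt2}\,e^{-ij\omega_mt}\,.
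\end{split}
\end{equation}
The part of the photocurrent that is linear in $Z$ is $L^*Z+LZ^\dagger$. Only $j=0,\pm2$ contribute near the frequency $\omega_m$, where the photocurrent is proportional to
\begin{equation}
\begin{split}
&\left[(1+\xi)Y_0+Y_{+2}+\xi Y_{-2}\right]\cos\omega_mt\\
&+\left[(1-\xi)X_0-X_{+2}+\xi X_{-2}\right]\sin\omega_mt\,.
\end{split}
\end{equation}
Dividing the two brackets by $1+\xi$ and $1-\xi$ gives Eq.~\eqref{eq:IQ}. All bands have the same commutator, so
\begin{equation}
[Q,I]=\left(1-\frac{1-\xi^2}{(1-\xi)(1+\xi)}\right)[X_0,Y_0]=0\,.
\end{equation}

\section{Derivation of the limit}
\label{app:limit}

Any estimator with unit signal weight is a sum of three parts: $Y_0+\lambda X_0$, a combination of idler quadratures, and a combination of image quadratures. All coefficients may be complex and frequency dependent. By property (iv), the image part is independent of the other two.

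We treat any extra loss in a filter by adding its vacuum input to the corresponding group. The filters then act on the vector of quadratures as unitary matrices. Below, $\mathbb J$ denotes the symplectic form, which is orthogonal and antisymmetric.

\subsection{Carrier band and idlers}

Let $\mathbb V$ be the source covariance matrix of the carrier band and the idlers, and put
\begin{equation}
\mathbb W=c\,\mathbb V+d\,,\qquad c=1-l\,,\quad d=l+n\,.
\end{equation}
The eigenvalues of $\mathbb W$ lie in $[W,W']$. Let $\mathbb P$ be the $2\times2$ carrier block of $\mathbb W^{-1}$, and set $p=\mathbb P_{yy}$. Then $p\in[1/W',1/W]$.

Because the state is pure, $\mathbb J^{T}\mathbb V\mathbb J=\mathbb V^{-1}$. The matrix $\mathbb J$ exchanges the $x_0$ and $y_0$ axes up to a sign, so
\begin{equation}
\mathbb P_{xx}+\mathbb P_{yy}=\left[(c\mathbb V+d)^{-1}+(c\mathbb V^{-1}+d)^{-1}\right]_{xx}.
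\end{equation}
For an eigenvalue $v$ of $\mathbb V$, the matrix in brackets has the eigenvalue $(cs+2d)/(c^2+d^2+cds)$, where $s=v+1/v$. Its derivative with respect to $s$ has the sign of $c(c^2-d^2)$, which is non-negative since $2l+n\le1$. The largest value is therefore reached at $v=e^{\pm2r}$, and
\begin{equation}\label{eq:Pxx}
\mathbb P_{xx}\le\frac1W+\frac1{W'}-p=q\le\frac1W\,.
\end{equation}

Up to the common phase $e^{i\Phi_0}$, the estimator has the coefficients $u=(\lambda-\K,1)$ on $(x_0,y_0)$ and some coefficients $z$ on the idler inputs. By unitarity, the idlers contribute the readout noise $n|z|^2$. The noise of these two parts is thus
\begin{equation}
S_1=(u,z)^\dagger\,\mathbb W\,(u,z)-n|u|^2+n(1+|\lambda|^2)\,.
\end{equation}
The minimum of the first term over $z$ is the Schur complement $u^\dagger\mathbb P^{-1}u$. Hence
\begin{equation}\label{eq:S1}
S_1\ge u^\dagger\mathbb P^{-1}u-n|\K-\lambda|^2+n|\lambda|^2\,.
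\end{equation}
The Cauchy--Schwarz inequality and Eq.~\eqref{eq:Pxx} give
\begin{equation}\label{eq:CS}
u^\dagger\mathbb P^{-1}u\ge\max\left\{\frac1p\,,\ \frac{|\K-\lambda|^2}{q}\right\}.
\end{equation}

\subsection{Images}

If the detector reads only one quadrature of the carrier band, then $\lambda$ is a real constant. In this case we drop the image noise and set $t=0$.

Otherwise, the measured set contains two outputs $I=Y_0+N_I$ and $Q=X_0+N_Q$. The operators $N_I$ and $N_Q$ are combinations of image quadratures with constant real coefficient vectors $f_I$ and $f_Q$. The set may also contain outputs made of image quadratures alone. By subtracting these from $I$ and $Q$, we make $f_I$ and $f_Q$ orthogonal to all of their coefficient vectors. The image part of any estimator then has a coefficient vector at least as long as $f_I+\lambda f_Q$.

The condition $[Q,I]=0$ requires $|f_Q^T\mathbb Jf_I|=1$. The vectors $f_I$ and $\mathbb Jf_I$ are orthogonal and have equal length, so Bessel's inequality gives
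\begin{equation}
|f_I|^2|f_Q|^2-(f_I\cdot f_Q)^2\ge1\,.
\end{equation}
This is the heterodyne uncertainty relation of Ref.~\cite{BCM}. Put $\epsilon=1/|f_Q|^2$ and $\lambda_1=-\epsilon\,f_I\cdot f_Q$. Completing the square, we find
\begin{equation}\label{eq:norm}
|f_I+\lambda f_Q|^2\ge\epsilon+|\lambda-\lambda_1|^2/\epsilon\,.
\end{equation}

The spectral matrix of the injected images is at least $V$ times the identity, and unitary filters preserve this bound. With the readout noise, it is at least $W$ times the identity. Vacuum modes that enter inside the detector count as images of variance $1+n\ge W$. Setting $t=W\epsilon$, the image noise therefore obeys
\begin{equation}\label{eq:S2}
S_2\ge t+W^2|\lambda-\lambda_1|^2/t\,.
\end{equation}

\subsection{The two frequency limits}

Suppose that $S_1+S_2\le A+B\K^2$ at all frequencies. The numbers $p$, $q$, $t$ and $\lambda_1$ do not depend on frequency, while $\K$ takes all positive values.

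As $\K\to0$, $\lambda$ stays bounded, either because it is constant or by Eq.~\eqref{eq:S2}. The last two terms of Eq.~\eqref{eq:S1} then cancel in the limit. With Eq.~\eqref{eq:CS}, this gives $A\ge1/p+t$.

For $t>0$, the same inequalities also give
\begin{equation}
S\ge\left(\frac1q-n\right)|\K-\lambda|^2+n|\lambda|^2+\frac{W^2}{t}|\lambda-\lambda_1|^2\,,
\end{equation}
where $1/q-n\ge V>0$. We minimise over $\lambda$, divide by $\K^2$ and let $\K\to\infty$. The constant $\lambda_1$ drops out, leaving
\begin{equation}
\frac1B\le\frac{1}{1/q-n}+\frac{1}{n+W^2/t}\,.
\end{equation}
For $t=0$, $\lambda$ is constant, and Eqs.~\eqref{eq:S1} and \eqref{eq:CS} give $B\ge1/q-n$ directly. This proves that Eq.~\eqref{eq:limit} is necessary.

\subsection{Attaining the limit}

Mix a phase-squeezed and an amplitude-squeezed field with power fractions $\tau$ and $1-\tau$. Use one output as the carrier band and the other as the idler. Amplitude and phase quadratures are then uncorrelated, and $\mathbb P={\rm diag}(q,p)$ with
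\begin{equation}
p=\frac{\tau}{W}+\frac{1-\tau}{W'}\,.
\end{equation}
As $\tau$ runs over $[0,1]$, $p$ covers $[1/W',1/W]$.

For $0<\tau<1$, the optimal idler coefficients have the form $z=(c_x(\lambda-\K),c_y)$, with real constants $c_x$ and $c_y\neq0$. They are realised by rotating the idler, measuring its phase quadrature and filtering the result. For $\tau=0$ or $1$, no idler is needed. Equation~\eqref{eq:S1} then holds with equality.

For $t>0$, add one rotated, phase-squeezed image with the amplifier of Sec.~\ref{sec:filter} set to $\epsilon=t/W$. The total noise is
\begin{equation}
S=\frac1p+t+\left(\frac1q-n\right)(\K-\lambda)^2+\left(n+\frac{W^2}{t}\right)\lambda^2\,.
\end{equation}
Its minimum over $\lambda$ is $A+B\K^2$, with both relations in Eq.~\eqref{eq:limit} satisfied as equalities. For $t=0$, use homodyne detection and $\lambda=0$.

In each case $\lambda\propto\K$, so every rotation has $\tan\theta\propto\K$. Passive cavities realise such rotations exactly~\cite{Kimble}, and a single resonance of the interferometer approximates them. The choice $\tau=1/2$, $t=0$ is EPR squeezing and gives Eq.~\eqref{eq:ABepr}.

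To obtain Eq.~\eqref{eq:three}, let $W'\to\infty$ and write $1/p=W+t'$. Equation~\eqref{eq:limit}, taken with equalities, becomes
\begin{equation}
A-W=t'+t\,,\quad \frac1B=\frac{t'}{W^2+Vt'}+\frac{t}{W^2+nt}\,.
\end{equation}
The first two cases of Eq.~\eqref{eq:three} are $t=0$ and $t'=0$. The right-hand side is concave. At fixed $t'+t$ it is largest when $Vt'=nt$, which gives the third case.

\subsection{Filtered carrier band}

Finally, we neglect loss and allow any frequency-dependent input state whose spectral matrix is at least $e^{-2r}$ times the identity. We keep property (iii) but drop property (iv), so that all auxiliary bands may enter $N_I$ and $N_Q$. Equation~\eqref{eq:norm} then gives
\begin{equation}
\begin{split}
e^{2r}S&\ge1+|\K-\lambda|^2+\epsilon+|\lambda-\lambda_1|^2/\epsilon\\
&\ge1+\epsilon+\frac{(\K-\lambda_1)^2}{1+\epsilon}\,.
\end{split}
\end{equation}
Homodyne detection corresponds to $\epsilon=0$ and $\lambda=\lambda_1$. Hence $a\ge1+\epsilon$ and $b\ge1/(1+\epsilon)$, so $ab\ge1$. This is the limit of Ref.~\cite{BCM} scaled by the squeezing, and Eq.~\eqref{eq:withfilter} attains it.

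\end{document}
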